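\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{times}

\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Proj}{\mathbb P}
\newcommand{\po}{\mathbb P_0}
\newcommand{\pn}{\mathbb P_{\!\perp}}
\newcommand{\norm}[1]{\| #1 \|}
\newcommand{\ip}[2]{\langle #1 , #2 \rangle}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[On the stability of a uniform field under magnetic relaxation]{On the stability of a uniform field under Moffatt's magnetic relaxation}
\author{Claude}
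\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Beekie, Friedlander, and Vicol proved that small perturbations of a uniform magnetic field on $\TT^2$ relax to steady states under Moffatt's equations with the Darcy law. We give a short, self-contained proof of their theorem, based on one commutator estimate and one energy identity. The proof works in $H^m$ for every real $m>2$, and shows in addition that the $H^m$ norm stays small for all time.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Arnold~\cite{Arnold74} and Moffatt~\cite{Moffatt85} proposed to look for steady Euler flows by letting a magnetic field lose energy while its field lines are carried by an incompressible flow. When the velocity obeys a Darcy law, this procedure is described by the {\em magnetic relaxation equations}
\begin{subequations}
\label{eq:MRE}
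\begin{align}
\p_t B + u\cdot\nabla B &= B\cdot\nabla u \,,\\
u &= \Proj (B\cdot\nabla B) \,,\\
\dv B &= 0 \,.
\end{align}
\end{subequations}
Here $\Proj$ is the Leray projector, and we work on the torus $\TT^2=[-\pi,\pi]^2$. The energy $\frac12\norm{B}_{L^2}^2$ decreases at the rate $\norm{u}_{L^2}^2$, and $u$ vanishes exactly when $B$ is a steady Euler flow. Brenier~\cite{Brenier14} constructed global dissipative solutions of \eqref{eq:MRE}, and Beekie, Friedlander, and Vicol~\cite{BFV22} proved local well-posedness in $H^m$ for $m>2$.

This note concerns the stability and relaxation theorem of the latter paper~\cite[Theorem~5.1]{BFV22}. It asserts that if $B_0-e_1$ is small in $H^m$, with $m\geq 13$, and has zero average in $x_1$, then the solution is global and converges to a steady state near $e_1$. The proof in \cite{BFV22} adapts Elgindi's work on the porous media equation~\cite{Elgindi17}. It derives separate equations for the $x_1$-average of the perturbation and for the remainder, splits the pressure, and proves decay for a linear operator whose coefficients depend on the average. Thirteen nonlinear terms, which lose derivatives, are then controlled by interpolation against an $H^m$ norm that is allowed to grow exponentially. Mohammadkhani and Nguyen~\cite{MN25} extended this scheme to a class of non-constant shear flows in a channel, for $m\geq 8$, and Tan~\cite{Tan23} identified the limit in \cite{BFV22} through a rearrangement of the initial stream function.\footnote{The bibliography of \cite{BFZ25} lists a further article, entitled {\em Global stability and asymptotic behavior for the Moffatt's magnetic relaxation equations}. We have not been able to consult it, and our comparison with earlier work does not cover it.}

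\subsection{Motivation behind the proof}
Write $B=e_1+b$. The linearized equation is $\p_t b=\p_1^2 b$, so only quantities carrying an $x_1$ derivative can be expected to decay. The nonlinearity always contains such a quantity. Indeed, in
\[
v\cdot\nabla w = v_1\,\p_1 w + v_2\,\p_2 w
\]
the first term contains $\p_1 w$, while for an incompressible planar field $v$ the whole gradient of $v_2$ consists of $x_1$ derivatives:
\begin{equation}
\label{eq:key}
\nabla v_2 = (\p_1 v_2, -\p_1 v_1)\,.
\end{equation}
We insert this observation into the energy identity for $Ab$, where $A$ is a Fourier multiplier of order $m$. The choice $A=\p_1\Lambda^{m-1}$, with $\Lambda=(-\Delta)^{1/2}$, gives exponential decay, and the choice $A=\Lambda^m$ gives a uniform bound. It is important to keep the dissipation in the form $\norm{Au}_{L^2}^2$, without substituting for $u$. We then need to compare $u$ with its linearization $\p_1 b$ only in $H^{m-1}$, where the comparison costs no derivatives. As a result the proof requires no linear decay theory and no estimate of the pressure.

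Each ingredient has a precedent. For $A=\Lambda^m$ the energy identity is the one used for local existence in \cite[Theorem~2.2]{BFV22}, where its commutators are estimated isotropically. Using incompressibility to trade a vertical derivative for horizontal ones is standard for fluids with anisotropic viscosity~\cite{CDGG00}. Dong, Wu, Xu, and Zhu~\cite{DWXZ21} combined this with the Poincar\'e inequality in $x_1$ to prove stability and exponential decay for a Boussinesq system with horizontal dissipation. Coupling a bounded energy to a decaying one is the idea of the two-tier method of Guo and Tice~\cite{GuoTice13}. Our uniqueness argument is the relative energy computation behind \cite[Theorem~3.1]{Brenier14}. The contribution of this note is to show that for \eqref{eq:MRE} these ideas close at a single level of regularity.

\subsection{Main results}
In Section~\ref{sec:stability} we prove Theorem~\ref{thm:main}. For every real $m>2$, a small perturbation of zero mean stays small in $H^m$, and converges exponentially in $H^{m-1}$ to a shear flow. Corollary~\ref{cor:BFV} recovers \cite[Theorem~5.1]{BFV22} with its original constants and decay rate. The estimates are carried out on a Galerkin approximation, so they also construct the solution, and no result from the papers above is assumed.

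In Section~\ref{sec:open} we record two questions which the argument leaves unanswered.

\section{Stability of the uniform field in $H^m$ for all $m>2$}
\label{sec:stability}

In terms of $b=B-e_1$, the system \eqref{eq:MRE} reads
\begin{equation}
\label{eq:b}
\p_t b = B\cdot\nabla u - u\cdot\nabla b\,,\qquad
u=\Proj(B\cdot\nabla b)\,,\qquad \dv b=0\,,\qquad b(0)=b_0\,.
\end{equation}
We denote by $\ip{\cdot}{\cdot}$ the $L^2$ inner product, and abbreviate
\[
\norm{f}_s := \norm{f}_{\dot H^s}=\norm{\Lambda^s f}_{L^2}\,.
\]
On functions of zero mean this norm is equivalent to the $H^s$ norm, and is nondecreasing in $s$. Let $\po$ be the average in $x_1$, and let $\pn={\rm Id}-\po$. Both are contractions for $\norm{\cdot}_s$, and by Plancherel's theorem
\begin{equation}
\label{eq:Poincare}
\norm{\pn f}_s\leq \norm{\p_1 f}_s\,.
\end{equation}

\begin{theorem}[\bf Uniform stability and relaxation]
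\label{thm:main}
Let $m>2$ be real, let $\delta\in(0,1)$, and set $\lambda=1-\delta$. There exist $\eps_0,C>0$, depending only on $m$ and $\delta$, with the following property. Let $0<\eps\leq\eps_0$, and let $b_0\in H^m(\TT^2)$ be divergence free, of zero mean, with $\norm{b_0}_m\leq\eps$. Then \eqref{eq:b} has a unique solution $b\in C^0([0,\infty);H^m)$. For all $t\geq0$ it has zero mean, and satisfies $\norm{b(t)}_{L^2}\leq\norm{b_0}_{L^2}$ and
\begin{subequations}
\label{eq:main}
\begin{align}
\norm{b(t)}_m^2+\int_0^t\norm{u(\tau)}_m^2\,d\tau &\leq 2\eps^2\,, \label{eq:main:a}\\
\norm{\p_1 b(t)}_{m-1} &\leq 2\eps e^{-\lambda t}\,, \label{eq:main:b}\\
\norm{\po b(t)-\po b_0}_{m-1} &\leq C\eps^2\,. \label{eq:main:c}
\end{align}
\end{subequations}
Moreover, there is a steady state $e_1+\bar b$, with $\bar b=\bar a(x_2)e_1$ of zero mean and $\norm{\bar b}_m\leq2\eps$, such that
\begin{equation}
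\label{eq:relax}
\norm{u(t)}_{m-1}+\norm{b(t)-\bar b}_{m-1}\leq C\eps e^{-\lambda t}\,.
\end{equation}
\end{theorem}

\begin{corollary}[\bf The theorem of Beekie, Friedlander, and Vicol]
\label{cor:BFV}
Let $k\geq4$, $m\geq k+9$, and $\delta\in(0,1)$. There exists $\eps_0>0$ such that if $\dv b_0=0$, $\po b_0=0$, and $\norm{b_0}_{H^m}=\eps\leq\eps_0$, then \eqref{eq:b} has a unique global solution $b\in C^0([0,\infty);H^m)$, and for all $t\geq0$
\[
\norm{b}_{L^2}\leq\eps\,,\qquad
\norm{\pn b}_{\dot H^k}\leq4\eps e^{-(1-\delta)t}\,,\qquad
\norm{\po b_1}_{H^{k+2}}\leq4\eps\,,\qquad
\norm{b}_{\dot H^m}^2\leq4\eps e^{\eps t}\,.
\]
As $t\to\infty$ we have $u\to0$ and $B\to\bar B$ in $H^{m-1}$, where $\bar B$ is a steady state with $\norm{\bar B-e_1}_{H^{k+2}}\leq4\eps$.
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{cor:BFV}]
We may assume that $\eps>0$ and $\eps_0\leq1$. Since $\po b_0=0$, the datum has zero mean, and Theorem~\ref{thm:main} applies. It gives the first bound directly, the second by \eqref{eq:Poincare} and \eqref{eq:main:b}, and the fourth by \eqref{eq:main:a}. Since $k+2\leq m-1$, estimate \eqref{eq:main:c} gives $\norm{\po b}_{H^{k+2}}\leq C\eps^2\leq4\eps$ for small $\eps_0$. By \eqref{eq:relax} this bound passes to $\bar b=\po\bar b$.
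\end{proof}

\begin{remark}[\bf The formulation in \cite{BFV22}]
The unknowns in \cite{BFV22} are $b$ and $v=\Proj(b\cdot\nabla b)$. Substituting $u=\p_1b+v$, and noting that $b\cdot\nabla\p_1b-\p_1b\cdot\nabla b$ is divergence free, turns \eqref{eq:b} into the equation written there:
\[
\p_tb+v\cdot\nabla b-b\cdot\nabla v-\p_1^2b=2\Proj(b\cdot\nabla\p_1b)\,.
\]
In the range of Corollary~\ref{cor:BFV} the solution is classical. See also Remark~\ref{rem:smooth}.
\end{remark}

From now on, $C$ denotes a constant which depends only on $m$ and $\delta$, and which may change from line to line.

\subsection{The commutator estimate}
We call a scalar Fourier multiplier $A$ {\em admissible} if its symbol $\sigma$ satisfies $\sigma(-\xi)=\overline{\sigma(\xi)}$ and
\begin{equation}
\label{eq:symbol}
|\sigma(\xi+\eta)-\sigma(\eta)|\leq m|\xi|\,(|\xi|+|\eta|)^{m-1}\qquad\mbox{for all }\xi,\eta\in\ZZ^2\,.
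\end{equation}
The operators $\Lambda^m$ and $\p_1\Lambda^{m-1}$ are admissible, since their symbols obey $|\nabla\sigma(\xi)|\leq m|\xi|^{m-1}$ on $\mathbb R^2$.

\begin{lemma}[\bf Every term contains an $x_1$ derivative]
\label{lem:comm}
Let $v,w\in H^m$ be vector fields of zero mean, with $\dv v=0$, and let $A$ be admissible. Then
\begin{equation}
\label{eq:comm}
\norm{v\cdot\nabla w}_{m-1}+\norm{[A,v\cdot\nabla]w}_{L^2}
\leq C\bigl(\norm{v}_m\norm{\p_1w}_{m-1}+\norm{\p_1v}_{m-1}\norm{w}_m\bigr)\,.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:comm}]
Let $f,g$ be functions of zero mean. The Fourier coefficients of $\Lambda^{m-1}(fg)$ and of $[A,f]g$ are convolution sums of $\hat f(\xi)\hat g(\eta)$, with the respective weights $|\xi+\eta|^{m-1}$ and $\sigma(\xi+\eta)-\sigma(\eta)$. Only $|\xi|\geq1$ occurs, so both weights are bounded by $C(|\xi|^m+|\xi||\eta|^{m-1})$. Young's convolution inequality gives
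\[
\norm{fg}_{m-1}+\norm{[A,f]g}_{L^2}
\leq C\norm{f}_m\sum_\eta|\hat g(\eta)|+C\norm{g}_{m-1}\sum_\xi|\xi||\hat f(\xi)|
\leq C\norm{f}_m\norm{g}_{m-1}\,.
\]
The last step is the Cauchy--Schwarz inequality, using $\sum_{\xi\neq0}|\xi|^{-2(m-1)}<\infty$. Now take $(f,g)=(v_1,\p_1w)$ and $(f,g)=(v_2,\p_2w)$, and note that $\norm{v_2}_m=\norm{\nabla v_2}_{m-1}=\norm{\p_1v}_{m-1}$ by \eqref{eq:key}.
\end{proof}

\subsection{The energy inequalities}
Let $\Pi_N$ be the projection onto frequencies $|\xi|\leq N$, and consider the Galerkin system
\begin{equation}
\label{eq:Galerkin}
\p_tb=\Pi_N(B\cdot\nabla u-u\cdot\nabla b)\,,\qquad
u=\Pi_N\Proj(B\cdot\nabla b)\,,\qquad b(0)=\Pi_Nb_0\,,
\end{equation}
where $B=e_1+b$. The field $B\cdot\nabla u-u\cdot\nabla b$ is the divergence of an antisymmetric matrix, so it is divergence free and has zero mean. Thus \eqref{eq:Galerkin} is a polynomial ODE on the space of real, divergence free, zero mean fields with $\Pi_Nb=b$, and $u$ lies in the same space. We set
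\[
E=\norm{b}_m\,,\qquad U=\norm{u}_m\,,\qquad
E_1=\norm{\p_1b}_{m-1}\,,\qquad U_1=\norm{\p_1u}_{m-1}\,,
\]
and note that $E_1\leq E$ and $U_1\leq U$.

\begin{lemma}[\bf Energy inequalities]
\label{lem:energy}
The solution of \eqref{eq:Galerkin} is global, its $L^2$ norm is nonincreasing, and, with $C$ independent of $N$,
\begin{subequations}
\begin{align}
\tfrac12\tfrac{d}{dt}E^2+U^2&\leq C\bigl(EE_1U+E^2U_1\bigr)\,,\label{eq:E}\\
\tfrac12\tfrac{d}{dt}E_1^2+U_1^2&\leq C\bigl(EE_1U_1+E_1^2U\bigr)\,,\label{eq:E1}\\
\norm{u-\p_1b}_{m-1}&\leq CEE_1\,,\label{eq:u}\\
\norm{\p_tb-\p_1u}_{m-1}&\leq C\bigl(EU_1+E_1U\bigr)\,.\label{eq:bt}
\end{align}
\end{subequations}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:energy}]
Let $A$ be a scalar Fourier multiplier which preserves real functions. The projections $\Pi_N$ and $\Proj$ are self-adjoint, commute with $A$, and fix $b$ and $u$. Hence
\[
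\tfrac12\tfrac{d}{dt}\norm{Ab}_{L^2}^2=\ip{Ab}{A(B\cdot\nabla u-u\cdot\nabla b)}\,,\qquad
\norm{Au}_{L^2}^2=\ip{Au}{A(B\cdot\nabla b)}\,.
\]
Add these identities, and commute $A$ with $B\cdot\nabla$ and $u\cdot\nabla$. By incompressibility,
\[
\ip{Ab}{B\cdot\nabla Au}+\ip{Au}{B\cdot\nabla Ab}=0\,,\qquad \ip{Ab}{u\cdot\nabla Ab}=0\,.
\]
Since $[A,B\cdot\nabla]=[A,b\cdot\nabla]$, what remains is
\begin{equation}
\label{eq:identity}
\tfrac12\tfrac{d}{dt}\norm{Ab}_{L^2}^2+\norm{Au}_{L^2}^2
=\ip{Au}{[A,b\cdot\nabla]b}+\ip{Ab}{[A,b\cdot\nabla]u-[A,u\cdot\nabla]b}\,.
\end{equation}
For $A={\rm Id}$ the right side vanishes. So the $L^2$ norm is nonincreasing, and the solution of the ODE is global. For admissible $A$, Lemma~\ref{lem:comm} bounds the absolute value of the right side by
\begin{equation}
\label{eq:RHS}
C\norm{Au}_{L^2}\,EE_1+C\norm{Ab}_{L^2}\,(EU_1+E_1U)\,.
\end{equation}
Taking $A=\Lambda^m$ gives \eqref{eq:E}, and taking $A=\p_1\Lambda^{m-1}$ gives \eqref{eq:E1}. Finally,
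\[
u-\p_1b=\Pi_N\Proj(b\cdot\nabla b)\,,\qquad \p_tb-\p_1u=\Pi_N(b\cdot\nabla u-u\cdot\nabla b)\,,
\]
so \eqref{eq:u} and \eqref{eq:bt} follow from the product bound in \eqref{eq:comm}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
We first prove the estimates for \eqref{eq:Galerkin}, uniformly in $N$. Suppose that
\begin{equation}
\label{eq:bootstrap}
E(t)^2+\int_0^tU^2\,d\tau\leq4\eps^2\qquad\mbox{for }t\in[0,T]\,.
\end{equation}
We will improve $4\eps^2$ to $2\eps^2$. Since $E(0)\leq\eps$, it then follows by continuity that \eqref{eq:bootstrap}, and everything derived from it, holds for all $T$.

\subsubsection{Decay of the $x_1$ derivatives}
Since $\p_1b=\pn u-\pn(u-\p_1b)$, the bounds \eqref{eq:Poincare} and \eqref{eq:u} give $E_1\leq U_1+C\eps E_1$. For small $\eps_0$ we therefore have
\[
E_1\leq2U_1\qquad\mbox{and}\qquad 2\lambda E_1^2\leq(2-\delta)U_1^2\,.
\]
By the first of these and Young's inequality, \eqref{eq:E1} yields, again for small $\eps_0$,
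\[
\tfrac{d}{dt}E_1^2+2U_1^2\leq C\eps U_1^2+CU_1E_1U\leq\tfrac\delta2U_1^2+CU^2E_1^2\,.
\]
By the second, we obtain
\[
\tfrac{d}{dt}E_1^2+2\lambda E_1^2+\tfrac\delta2U_1^2\leq CU^2E_1^2\,.
\]
Multiply by $e^{2\lambda t}$, and apply Gr\"onwall's inequality together with \eqref{eq:bootstrap}:
\begin{equation}
\label{eq:decay}
e^{2\lambda t}E_1(t)^2+\frac\delta2\int_0^te^{2\lambda\tau}U_1^2\,d\tau\leq\eps^2e^{C\eps^2}\leq4\eps^2\,.
\end{equation}
This is \eqref{eq:main:b}. By the Cauchy--Schwarz inequality it also gives
\begin{equation}
\label{eq:L1}
\int_t^TU_1\,d\tau\leq C\eps e^{-\lambda t}\qquad\mbox{for }t\in[0,T]\,.
\end{equation}

\subsubsection{Closing the bootstrap}
By Young's inequality, \eqref{eq:E} implies
\[
\tfrac{d}{dt}E^2+U^2\leq C(E_1^2+U_1)E^2\,.
\]
By \eqref{eq:decay} and \eqref{eq:L1}, the integral of $E_1^2+U_1$ over $[0,T]$ is at most $C\eps$. Gr\"onwall's inequality now gives
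\[
E(t)^2+\int_0^tU^2\,d\tau\leq\eps^2e^{C\eps}\leq2\eps^2
\]
for small $\eps_0$. This closes the bootstrap and proves \eqref{eq:main:a}.

We note two consequences. Since $\po\p_1u=0$, estimate \eqref{eq:bt} shows that for $0\leq t\leq t'$
\begin{equation}
\label{eq:drift}
\norm{\po b(t')-\po b(t)}_{m-1}\leq C\int_t^{t'}(EU_1+E_1U)\,d\tau\leq C\eps^2e^{-\lambda t}\,.
\end{equation}
Here we used \eqref{eq:L1} for the first term, and the Cauchy--Schwarz inequality with \eqref{eq:main:a}--\eqref{eq:main:b} for the second. The case $t=0$ is \eqref{eq:main:c}. Also, \eqref{eq:u} and \eqref{eq:main:b} give
\begin{equation}
\label{eq:u:decay}
\norm{u(t)}_{m-1}\leq(1+CE)E_1\leq C\eps e^{-\lambda t}\,.
\end{equation}

\subsubsection{Existence}
Denote the solution of \eqref{eq:Galerkin} by $(b^N,u^N)$. By \eqref{eq:main:a} and \eqref{eq:bt}, the sequence $b^N$ is bounded in $L^\infty_tH^m$, and $\p_tb^N$ is bounded in $L^2_tH^{m-1}$. Fix $s\in(2,m)$ with $s\geq m-1$. By the Arzel\`a--Ascoli theorem, a subsequence of $b^N$ converges to some $b$ in $H^s$, locally uniformly in time. Since $H^{s-1}$ is an algebra, $u^N$ converges to $u=\Proj(B\cdot\nabla b)$ in $H^{s-1}\subset H^1\cap L^\infty$, and then $\p_tb^N$ converges in $L^2$, both locally uniformly in time. Hence $b\in C^1_tL^2$ has zero mean and solves \eqref{eq:b}. By Fatou's lemma applied to the Fourier coefficients, the limit inherits the $L^2$ bound, \eqref{eq:main}, \eqref{eq:drift}, and \eqref{eq:u:decay}.

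The limit is weakly continuous in $H^m$, so strong continuity follows once we show that $E$ is continuous. Let $A_n$ have the symbol $\min(|\xi|^m,n)$. This operator is admissible, and it is bounded on every Sobolev space. The regularity just obtained therefore justifies the derivation of \eqref{eq:identity} for the limit, with $A=A_n$. Since $u(t)\in H^m$ for almost every $t$, the bound \eqref{eq:RHS} gives
\[
\bigl|\norm{A_nb(t')}_{L^2}^2-\norm{A_nb(t)}_{L^2}^2\bigr|\leq C\int_t^{t'}(U^2+E^2U)\,d\tau\,.
\]
The integrand is locally integrable and independent of $n$. Letting $n\to\infty$ shows that $E$ is continuous.

\subsubsection{Uniqueness}
Let $b'\in C^0([0,T];H^m)$ be another solution with the same datum, with total field $B'$ and velocity $u'$. The differences $h=b'-b$ and $w=u'-u$ satisfy
\[
\p_th=B'\cdot\nabla w-u'\cdot\nabla h+h\cdot\nabla u-w\cdot\nabla b\,,\qquad
w=\Proj(B'\cdot\nabla h+h\cdot\nabla b)\,.
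\]
Pair these equations with $h$ and $w$ respectively. The terms containing $B'$ and $u'$ cancel as before, and
\begin{align*}
\tfrac12\tfrac{d}{dt}\norm{h}_{L^2}^2+\norm{w}_{L^2}^2
&=\ip{w}{h\cdot\nabla b}+\ip{h}{h\cdot\nabla u-w\cdot\nabla b}\\
&\leq\norm{w}_{L^2}^2+\bigl(\norm{\nabla b}_{L^\infty}^2+\norm{\nabla u}_{L^\infty}\bigr)\norm{h}_{L^2}^2\,.
\end{align*}
The coefficient is at most $C(E^2+U)$, which is integrable on $[0,T]$. Thus $h=0$.

\subsubsection{Convergence as $t\to\infty$}
By \eqref{eq:drift}, $\po b(t)$ converges in $H^{m-1}$ to a field $\bar b$, with $\norm{\po b(t)-\bar b}_{m-1}\leq C\eps^2e^{-\lambda t}$. By \eqref{eq:Poincare} and \eqref{eq:main:b} we have $\norm{\pn b(t)}_{m-1}\leq2\eps e^{-\lambda t}$. Together with \eqref{eq:u:decay}, these bounds prove \eqref{eq:relax}. Fatou's lemma and \eqref{eq:main:a} give $\norm{\bar b}_m\leq2\eps$. Lastly, $\bar b$ is independent of $x_1$, divergence free, and of zero mean, so that $\bar b_2=0$. Hence $\bar B=e_1+\bar b$ is a shear flow, and $\bar B\cdot\nabla\bar B=0$. This proves Theorem~\ref{thm:main}. \qed

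\begin{remark}[\bf Higher regularity]
\label{rem:smooth}
Suppose that in addition $b_0\in H^r$ for some $r>m$, with no smallness assumed in $H^r$. The convolution estimate in the proof of Lemma~\ref{lem:comm} gives
\[
\norm{[\Lambda^r,v\cdot\nabla]w}_{L^2}\leq C_r\bigl(\norm{v}_r\norm{w}_m+\norm{v}_m\norm{w}_r\bigr)\,.
\]
Then \eqref{eq:identity} with $A=\Lambda^r$ yields $\frac{d}{dt}\norm{b}_r^2\leq C_r(E^2+U)\norm{b}_r^2$ for the Galerkin system, so the solution is bounded in $H^r$ on bounded time intervals. In particular, $C^\infty$ data give $C^\infty$ solutions.
\end{remark}

\section{Open problems}
\label{sec:open}

\subsection{Non-constant shear flows}
The identity \eqref{eq:identity} uses that Fourier multipliers commute with $\Proj$ and with differentiation along the background field. Neither property is available in the setting of \cite{MN25}, and our proof does not cover that setting.
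\begin{itemize}
\item[{\bf Q1.}] Do small perturbations of the shear flows considered in \cite{MN25} also remain bounded, uniformly in time, in the Sobolev space of the initial datum?
\end{itemize}

\subsection{Rough perturbations}
The condition $m>2$ enters through the summability of $|\xi|^{-2(m-1)}$ in Lemma~\ref{lem:comm}. It is also the threshold for $H^m$ to embed in the Lipschitz functions.
\begin{itemize}
\item[{\bf Q2.}] Is the uniform field stable under smooth perturbations which are small only in $H^2$?
\end{itemize}

\end{document}
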